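\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hn}{\hat n}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Perfect state transfer in optimal time]
{Perfect state transfer and exact GHZ encoding\\ in optimal time
for all-to-all interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time needed to send a quantum state through a system of interacting
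qubits is bounded from below by estimates of Lieb--Robinson type. For $N$
qubits with bounded interactions between all pairs these estimates give the
order $(\log N)/N$. This order was recently attained by an approximate
protocol, while the known exact protocols need time of order $N^{-1/2}$. We
prove that state transfer, GHZ encoding and the fan-out gate can be carried
out with no error at all in time $O((\log N)/N)$ by two-body interactions.
We also determine the order of the optimal exact time for interactions
decaying as $r^{-\alpha}$ in dimension $d>\alpha$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A system of $N$ qubits with all-to-all interactions is governed by a
Hamiltonian
\begin{equation}\label{eq:H}
H(t)=\sum_{i<j}h_{ij}(t)+\sum_i h_i(t),\qquad \|h_{ij}(t)\|\le 1,
\end{equation}
where $h_{ij}$ acts on the qubits $i,j$ and the one-qubit terms $h_i$ are
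unrestricted. By a \emph{protocol} we mean the unitary evolution generated by
a piecewise constant Hamiltonian of this form. One-qubit gates take
arbitrarily little time and will be regarded as free. The inverse of a
protocol is a protocol of the same duration.

Suppose that one qubit carries an unknown state and that all the others are
in the state $\ket0$. A protocol performs \emph{perfect state transfer} if it
moves the unknown state to another prescribed qubit and leaves the rest in the
state $\ket0$. It performs \emph{exact GHZ encoding} (after Greenberger, Horne
and Zeilinger) if
\begin{equation}\label{eq:GHZ}
(a_0\ket0+a_1\ket1)\otimes\ket0^{\otimes(N-1)}\longmapsto
a_0\ket0^{\otimes N}+a_1\ket1^{\otimes N}\quad\text{for all }a_0,a_1.
\end{equation}
The problem is to find the least time in which this can be done.

Lower bounds for such times go back to Lieb and Robinson \cite{LR}. For
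\eqref{eq:H}, Guo, Tran, Childs, Gorshkov and Gong \cite{Guo} proved that
sending any signal of constant strength between two qubits takes time at least
$c(\log N)/N$. They also achieved perfect state transfer in time
$O(N^{-1/2})$, showed that this is optimal for free particles, and asked for
the optimal time in general. The minimal time of perfect transfer was studied
further in \cite{Ja} for a restricted class of Hamiltonians.

Subsequent progress concerns approximate protocols. Yin \cite{Y1} gave
numerical evidence that spin squeezing \cite{KU} yields accurate GHZ encoding
in time $O((\log N)^2/N)$. In \cite{Y2} he proved that a polynomially small
error is attainable in time $N^{-1+\delta}$ if suitably normalized $K$-body
interactions, with $K$ large, are added to \eqref{eq:H}. The closest result to
ours is due to Shou, Mooney, Upadhyaya and Gorshkov \cite{SMUG}, who obtained
GHZ encoding with fidelity $1-o(1)$ in time $O((\log N)/N)$ by two-body
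interactions. For exact transfer and exact gates the best order known to us
is still $N^{-1/2}$, see \cite{Guo} and the exact two-qubit gate in
\cite{Y2}. Below we close this gap.

Let us fix some notation. We write $\sigma^x,\sigma^y,\sigma^z$ for the Pauli
matrices. A \emph{block} is a set of $n$ qubits. Its collective spin operators
are $J_a=\frac12\sum_i\sigma_i^a$, and $\hn=\frac n2-J_z$ counts the ones in
it. The permutation invariant states of a block form a space $\cS$ with an
orthonormal basis $e_0,\dots,e_n$ such that $\hn e_k=ke_k$. In particular,
$e_0=\ket0^{\otimes n}$ and $e_n=\ket1^{\otimes n}$. A \emph{rotation} is an
operator $g^{\otimes n}$ with $g\in SU(2)$. Given rotations $R_1,\dots,R_L$, a
number $\tau>0$ and a string $s\in\{0,1\}^L$, define operators on $\cS$ by
\begin{equation}\label{eq:echo}
W_s=e^{i(\tau J_z^2+s_LJ_z)/n}R_L\cdots e^{i(\tau J_z^2+s_1J_z)/n}R_1,
\qquad U_s=W_0^{-1}W_s.
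\end{equation}
Thus $U_0=I$. The operator $U_s$ is a protocol of duration $O(L/n)$. This
remains true if each bit $s_t$ is read from a qubit outside the block, because
the controlled rotation $\exp(i\ket1\bra1\otimes J_z/n)$ takes time $1/n$.
Finally, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Our results are as follows.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that for every $N\ge2$ the exact GHZ
encoding \eqref{eq:GHZ} is performed by a protocol of duration at most
$C(\log N)/N$.
\end{theorem}

\begin{theorem}\label{th:mix}
Let $\tau>0$ be a sufficiently small absolute constant. For every $b>0$ there
is $C_b$ with the following property. For each $n\ge2$ one can choose
$L\le C_b\log n$ and rotations $R_1,\dots,R_L$ so that every operator $F$ on
$\cS$ satisfies
$$
\Bigl\|2^{-L}\sum_{s\in\{0,1\}^L}U_sFU_s^*-\frac{\tr F}{n+1}\,I\Bigr\|_2
\le n^{-b}\|F\|_2 .
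$$
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] With $N$ auxiliary qubits that start and end in the state $\ket0$,
the fan-out gate
$\ket{z,y_1,\dots,y_m}\mapsto\ket{z,y_1\oplus z,\dots,y_m\oplus z}$, for any
$m$, and every two-qubit gate can be performed exactly in time
$O((\log N)/N)$.
\item[(ii)] The optimal times of perfect state transfer and of exact GHZ
encoding for \eqref{eq:H} are both $\Theta((\log N)/N)$.
\item[(iii)] Let the qubits fill a cube in $\mathbb Z^d$, and require
$\|h_{ij}\|\le|i-j|^{-\alpha}$ with $0\le\alpha<d$. Then the optimal times of
exact GHZ encoding, and of perfect state transfer over a distance comparable
to the side of the cube, are both $\Theta(N^{\alpha/d-1}\log N)$.
\end{itemize}
\end{corollary}

\begin{remark}
The lower bounds in Corollary~\ref{cor:main} are those of \cite{Guo}. What is
new is that they are attained with zero error. Our protocol is obtained from
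the probabilistic method and a fixed point theorem, and the constant $C$ is
large.
\end{remark}

We conclude the introduction with a word on the method. In a suitable basis
the quadratic Hamiltonians that we use are tridiagonal matrices with slowly
varying entries. After averaging they are governed by birth and death chains,
whose drift can be estimated uniformly in $n$. This gives
Theorem~\ref{th:mix}, which is then used twice. It first serves to amplify one
bit with an error smaller than any given power of $n$. It then serves to
entangle the blocks with a register so thoroughly that tiny gates on the
register remove the error.

Several ingredients are borrowed. Amplification by a perturbed time reversal
appears in \cite{DBS,Y1,Y2}. Theorem~\ref{th:mix} is a spin analogue of
enhanced dissipation by random flows \cite{BBP} and by quantized maps
\cite{FNW}, and the negative Sobolev norm in its proof is modelled on work on
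random mixing such as \cite{CDG}. Lemma~\ref{lm:read} is an instance of
quantum signal processing \cite{LYC}. The idea of controlling a large system
through a memory into which it relaxes is found in \cite{BG}.

\section{Proofs}

Throughout, $n$ is large. A protocol is called \emph{fast} if its duration is
$O((\log n)/n)$, where the constant may depend on the parameters $b,\delta$
below. The qubit carrying the input is denoted by $q$. We use three blocks
$\sA,\sB,\sC$ with joint symmetric space $\cA=\cS\otimes\cS\otimes\cS$, and we
put $\Omega_0=e_0\otimes e_0\otimes e_0$. All protocols in
Lemmas~\ref{lm:detect}--\ref{lm:exact} are invariant under permutations
within each block.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For bounded $N$ a sequence of controlled NOT gates suffices. For large $N$ put
$n=\lfloor N/4\rfloor$, so that at least $n-1$ qubits lie outside
$q,\sA,\sB,\sC$. We use Lemmas~\ref{lm:detect}--\ref{lm:exact} below with
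$b=b_0+1$, where $b_0$ is the absolute constant of Lemma~\ref{lm:exact}.

Apply the protocol $Y$ of Lemma~\ref{lm:detect}, then the protocol of
Lemma~\ref{lm:read}, then $Y^{-1}$, and finally the gate
$\operatorname{diag}(1,i^n)$ to $q$. For $z=0,1$ this maps $\ket z\Omega_0$ to
$\ket z\chi_z$, where $\chi_z\in\cA$ and
$$
\|\chi_0-e_0\otimes e_0\otimes e_0\|\le3n^{-b},\qquad
\|\chi_1-e_0\otimes e_0\otimes e_n\|\le3n^{-b}.
$$
Lemma~\ref{lm:exact} with $z=0$ removes the first error and does not change
$\chi_1$. The same lemma with $z=1$, conjugated by the flip of all qubits of
$\sC$, removes the second error and does not change the other branch. Now the
qubits of $\sC$ are exact copies of $z$, and all remaining qubits $j\ne q$ are
in the state $\ket0$. The Hamiltonian
\begin{equation}\label{eq:copy}
\hn_{\sC}\otimes\sum_j\tfrac12(I-\sigma_j^x),
\end{equation}
applied for time $\pi/n$, acts as the identity if $z=0$ and as
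$\prod_j\sigma^x_j$ if $z=1$. This gives \eqref{eq:GHZ}.
\end{proof}

\begin{lemma}\label{lm:detect}
For every $b>0$ there are $\delta\in(0,\frac14)$, independent of $n$, and a
fast protocol $Y$ on $q,\sA,\sB$ commuting with $\sigma^z_q$ such that the
vectors defined by $Y\ket z(e_0\otimes e_0)=\ket z\psi_z$ satisfy
$$
\|\mathbf 1(\hn_{\sB}>\delta n)\psi_0\|\le n^{-b},\qquad
\|\mathbf 1(\hn_{\sB}<2\delta n)\psi_1\|\le n^{-b}.
$$
\end{lemma}

\begin{proof}
Put $G=\exp(i\tau(J_x^{\sA})^2/n)$ and $P=\hn_{\sA}J_x^{\sB}/n$. Let
$p=\lceil4b\rceil+4$ and $T=\lfloor\gamma\log n\rfloor$. We shall choose
$\gamma$ in terms of $p$, then an integer $K$ in terms of $\gamma$ and $b$,
and then $\delta$ in terms of $K$. The protocol consists of $K$ independent
random rounds, each with three stages.
\begin{itemize}
\item[(a)] Choose $s\in\{0,1\}^L$ uniformly and apply $U_{zs}$ to $\sA$, where
$z$ is the value of $q$. Here Theorem~\ref{th:mix} is used with exponent
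$2b+3$.
\item[(b)] Choose independent uniform angles $\varphi_1,\dots,\varphi_T$. For
$t=1,\dots,T$ apply $G\,e^{iP/(KT)}e^{i\varphi_t\hn_{\sA}}$.
\item[(c)] Apply the inverse of the product in (b) with the factors
$e^{iP/(KT)}$ left out.
\end{itemize}
Every realization is a fast protocol.

\emph{The case $z=0$.} Stage (a) is the identity. Write the $i$th round as
$Y_i=I+\Delta_i$, and put $w=1+\hn_{\sA}+\hn_{\sB}$. The entries of $J_x$ next
to $e_k$ are $O(\sqrt{n(k+1)})$. Hence in the basis $e_k\otimes e_{k'}$ the
matrices $(J_x^{\sA})^2/n$ and $P$ have at most three nonzero entries in each
row and column, they change $w$ by at most $2$, and their entries are $O(w)$.
The entries of $P$ are in fact $O(w^{3/2}n^{-1/2})$.

If $Q$ is either of these matrices, it follows that
$\|w^jQw^{-j}-Q\|\le C_j$. Therefore $\|w^je^{iuQ}w^{-j}\|\le e^{C_j|u|}$ for
real $u$. Also $\|w^jPw^{-j-2}\|\le C_jn^{-1/2}$, so that
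$$
\|w^j(e^{iuP}-I)w^{-j-2}\|\le C_j'|u|\,n^{-1/2},\qquad |u|\le1.
$$
Without the factors $e^{iP/(KT)}$ a round is the identity. Removing them one
at a time we get
\begin{equation}\label{eq:Delta}
\|w^j\Delta_iw^{-j-2}\|\le e^{C_j''T}n^{-1/2}\le n^{-1/4},
\qquad 0\le j\le3p,
\end{equation}
if $\gamma$ is small in terms of $p$. The constants do not depend on $K$ or on
the angles.

For $S\subset\{1,\dots,K\}$ let $\Delta_S$ be the product of the $\Delta_i$,
$i\in S$, with larger indices on the left. Expand $Y_K\cdots Y_1$ and group
the terms with $|S|\ge p$ according to their $p$ smallest indices:
$$
Y_K\cdots Y_1=\sum_{|S|<p}\Delta_S+\sum_{|S|=p}Y_K\cdots Y_{\max S+1}\Delta_S.
$$
The vector $\omega=e_0\otimes e_0$ satisfies $w\omega=\omega$. So
\eqref{eq:Delta} gives $\|w^p\Delta_S\omega\|\le1$ for $|S|<p$ and
$\|\Delta_S\omega\|\le n^{-p/4}$ for $|S|=p$. For any fixed $K$ and $\delta$,
and for every realization,
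$$
\|\mathbf 1(\hn_{\sB}>\delta n)\psi_0\|
\le2^K\bigl((\delta n)^{-p}+n^{-p/4}\bigr)\le n^{-b}.
$$

\emph{The case $z=1$.} We follow the density matrix averaged over the random
choices. By Theorem~\ref{th:mix}, stage (a) replaces a joint state $\rho$ by
$\frac{I}{n+1}\otimes\tr_{\sA}\rho$, up to an error of trace norm at most
$(n+1)n^{-2b-3}$. Let us disregard these $K$ errors for the moment.

Averaging over $\varphi_t$ makes the state block diagonal with respect to
$\hn_{\sA}$. Stage (c) does not affect the reduced state of $\sB$. Hence one
round acts on that state as the random rotation $e^{i\Theta J_x}$ with
$$
\Theta=\frac1{KTn}\sum_{t=1}^Tk_t\in[0,1/K],
$$
where $k_1,k_2,\dots$ is the Markov chain of Lemma~\ref{lm:chain} below. The
angles of different rounds are independent. By that lemma,
$\Theta\le1/(20K)$ has probability at most $n^{-\eta}$, where $\eta>0$ depends
only on $\gamma$. Choose $K$ with $\eta K\ge2b+1$. Then the sum of the $K$
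angles lies in $[1/(20K),1]$ except with probability $n^{-2b-1}$.

For such a total angle the qubits of $\sB$ equal $1$ independently, each with
probability at least $3\delta:=\sin^2(1/(40K))$. Using Hoeffding's inequality
and restoring the errors, we find
$$
\mathbb E\,\|\mathbf 1(\hn_{\sB}<2\delta n)\psi_1\|^2
\le n^{-2b-1}+e^{-2\delta^2n}+K(n+1)n^{-2b-3}\le n^{-2b}.
$$
Some realization therefore has both required properties.
\end{proof}

\begin{lemma}\label{lm:read}
For $b>0$ and $\delta\in(0,\frac14)$ there is a fast protocol on $\sB,\sC$
that commutes with $\hn_{\sB}$ and acts on $\sC$ by a unitary depending only
on $\hn_{\sB}$. This unitary is within $n^{-b}$ of $I$ if
$\hn_{\sB}\le\delta n$, and within $n^{-b}$ of $(-i\sigma^x)^{\otimes n}$ if
$\hn_{\sB}\ge2\delta n$.
\end{lemma}

\begin{proof}
Convolve the indicator of $[-\frac32\delta,\frac32\delta]$ on the circle with
the probability density proportional to $\cos^{2m}(x/2)$, and multiply the
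result by $e^{imx}$. We obtain a polynomial $f(\zeta)$ of degree at most $2m$
in $\zeta=e^{ix}$ with $|f|\le1$ on the circle. For some $c=c(\delta)>0$ and
all large $m$ it satisfies $|f|\ge1-e^{-cm}$ for $x\in[0,\delta]$ and
$|f|\le e^{-cm}$ for $x\in[2\delta,1]$. By the Fej\'er--Riesz theorem there is
a polynomial $g$ of degree at most $2m$ with $|f|^2+|g|^2=1$ on the circle.

If the column $(f,g)^T$ is not constant, this identity shows that its constant
and leading coefficients are orthogonal. So for a suitable $M\in U(2)$ the
column $\operatorname{diag}(1,\zeta^{-1})M^{-1}(f,g)^T$ is a polynomial of
lower degree. By induction $(f,g)^T$ is the first column of a product
$u(\zeta)$ of constant unitaries and at most $2m$ factors
$\operatorname{diag}(1,\zeta)$.

The operator $\exp(i\hn_{\sB}\hn_{\sC}/n)$ takes time $1/n$, and it applies
$\operatorname{diag}(1,\zeta)$ with $\zeta=\exp(i\hn_{\sB}/n)$ to every qubit
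of $\sC$. In time $O(m/n)$ we can thus apply
$$
u^{-1}e^{i\pi\sigma^z/4}\,u\,e^{-i\pi\sigma^z/4}
$$
to every qubit of $\sC$. In the two ranges of $\hn_{\sB}$ the matrix $u$ is
within $O(e^{-cm/2})$ of a diagonal, respectively antidiagonal, unitary. The
displayed matrix is then as close to $I$, respectively $-i\sigma^z$. It
remains to conjugate by the Hadamard gate and to take $m$ to be a large
multiple of $\log n$.
\end{proof}

\begin{lemma}\label{lm:exact}
There is an absolute constant $b_0$ with the following property. Let
$z\in\{0,1\}$, and let $\psi\in\cA$ be a unit vector with
$\|\psi-\Omega_0\|\le n^{-b_0}$. Then some fast protocol maps $\ket z\psi$
exactly to $\ket z\Omega_0$ and fixes $\ket{1-z}\chi$ for every $\chi\in\cA$.
It uses $O(\sqrt n)$ further qubits, which start and end in the state $\ket0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute, and $b_0$ is chosen last.

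\emph{The register.} Take the operators $U_s$ of Theorem~\ref{th:mix} with
$b=2$. Then $2^{-L}\sum_sU_se_0e_0^*U_s^*\ge(2n)^{-1}I$. For
$s\in\{0,1\}^{3L}$ let $U_s$ now denote the tensor product of three such
operators, one for each block. On $\cA$ we have
\begin{equation}\label{eq:frame}
\sum_sU_s\Omega_0\Omega_0^*U_s^*\ge(2n)^{-3}I.
\end{equation}
Divide the $3L$ positions into $r=O(1)$ groups of at most $\frac12\log_2n$
positions. For each group take one qubit for every possible value of the bits
in that group. This requires at most $r\sqrt n$ qubits. Encode $s$ by the
configuration $\ket s$ in which exactly the $r$ qubits describing $s$ equal
$1$. The span $\cR$ of these configurations has dimension $n^{O(1)}$. The
configuration $\ket o$ encoding the zero string is prepared and erased by
one-qubit gates.

On $\cR$ each bit $s_t$ is a sum of one-qubit projections. Therefore
$\sum_sU_s\otimes\ket s\bra s$ is a fast protocol. Let $\Phi$ be this
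protocol, preceded by the following step. In each group couple the qubit
labelled zero to every other qubit of the group by
$\ket{01}\bra{10}+\ket{10}\bra{01}$ for time $1/n$. This step preserves $\cR$.
In a group of $g+1$ qubits it produces from $\ket o$ amplitudes of moduli
$\cos(\sqrt g/n)$ and $g^{-1/2}\sin(\sqrt g/n)$, all at least $1/(2n)$. Hence
$$
\Xi:=\Phi(\Omega_0\otimes\ket o)=\sum_sa_s\,U_s\Omega_0\otimes\ket s,
\qquad |a_s|\ge(2n)^{-r}.
$$
By \eqref{eq:frame}, $\Xi$ has $\dim\cA$ Schmidt coefficients, each at least
$(2n)^{-r-2}$. Consequently every $y\in\cA\otimes\cR$ can be written as
\begin{equation}\label{eq:cyclic}
y=\Phi^{-1}(I\otimes M)\Xi,\qquad\|M\|_2\le(2n)^{r+2}\|y\|,
\end{equation}
where the operator $M$ on $\cR$ depends linearly on $y$.

\emph{The linearized problem.} Add one more qubit, the flag, and put
$$
\Omega=\Omega_0\otimes\ket o\otimes\ket0,\qquad
\cT=\{y\in\cA\otimes\cR\otimes\mathbb C^2:
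\operatorname{Re}\langle\Omega,y\rangle=0\}.
$$
Let $\theta=(\hn_{\sA}+\hn_{\sB}+\hn_{\sC})/(3n)$ and
$\Lambda=\exp(-i\theta\otimes\sigma^y)$, with $\sigma^y$ acting on the flag.
This takes time $O(1/n)$ and fixes $\Omega$. Put $\Phi_1=\Phi$,
$\Phi_2=\Phi\Lambda$ and $\Phi_3=I$. For skew-Hermitian operators
$M_1,M_2,M_3$ on $\cR\otimes\mathbb C^2$ define
$$
\mathcal L(M_1,M_2,M_3)=\sum_{i=1}^3\Phi_i^{-1}M_i\Phi_i\Omega\in\cT.
$$
We claim that $\mathcal L$ has a real-linear right inverse of norm $n^{O(1)}$.

Take $M_1,M_2$ of the form $M\otimes\ket1\bra0-M^*\otimes\ket0\bra1$. By
\eqref{eq:cyclic} the first two summands can be made equal to
$$
y_1\otimes\ket1\qquad\text{and}\qquad
(\sin\theta)y_2\otimes\ket0+(\cos\theta)y_2\otimes\ket1
$$
for arbitrary $y_1,y_2\in\cA\otimes\cR$. The third summand can be any vector
of $\cT$ in $\Omega_0\otimes\cR\otimes\ket0$, with $\|M_3\|_2$ at most twice
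its norm. The kernel of $\theta$ in $\cA$ is spanned by $\Omega_0$, and
$\sin\theta\ge1/(4n)$ on its orthogonal complement. Given a vector of $\cT$,
we can therefore match its component with flag $0$ by $M_3$ and $M_2$, and
then its component with flag $1$ by $M_1$. This proves the claim.

\emph{The exact solution.} Let $(E_a)$ be the real basis of the skew-Hermitian
operators on $\cR\otimes\mathbb C^2$ formed by
$$
i\ket\xi\bra\xi,\qquad\ket\xi\bra{\xi'}-\ket{\xi'}\bra\xi,\qquad
i(\ket\xi\bra{\xi'}+\ket{\xi'}\bra\xi),
$$
where $\xi,\xi'$ are configurations of the register and the flag. Write
$M_i=\sum_ax_{ia}E_a$, let $|x|=\sum|x_{ia}|$, and set
$$
\mathcal F(x)=\prod_{i=1}^3\Phi_i^{-1}
\Bigl(\prod_ae^{x_{ia}E_a}\Bigr)\Phi_i
$$
with the products in any fixed order. Since $\|E_a\|=1$, for $|x|\le1$ we have
$$
\|\mathcal F(x)\Omega-\Omega-\mathcal Lx\|\le e^{|x|}-1-|x|\le|x|^2.
$$
There are $n^{O(1)}$ coordinates. So the right inverse $\mathcal J$ of
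$\mathcal L$ satisfies $|\mathcal Jy|\le\kappa\|y\|$ with
$1\le\kappa\le n^{O(1)}$.

Put $\varepsilon=n^{-b_0}$ and $\Psi=\psi\otimes\ket o\otimes\ket0$, and let
$\Pi$ be the real orthogonal projection onto $\cT$. Then $\Pi\Omega=0$ and
$\|\Pi\Psi\|\le\varepsilon$. Take $b_0$ so large that
$4\kappa^2\varepsilon\le1$. On the ball $\|y\|\le2\varepsilon$ of $\cT$ the
continuous map
$$
y\longmapsto y+\Pi\Psi-\Pi\mathcal F(\mathcal Jy)\Omega
$$
has norm at most $\varepsilon+4\kappa^2\varepsilon^2\le2\varepsilon$. By
Brouwer's theorem it has a fixed point. We obtain $x$ with
$|x|\le2\kappa\varepsilon$ and $\Pi\mathcal F(x)\Omega=\Pi\Psi$. Both
$\mathcal F(x)\Omega$ and $\Psi$ are unit vectors whose inner product with
$\Omega$ has positive real part. Hence $\mathcal F(x)\Omega=\Psi$.

\emph{The duration.} Run $\mathcal F(x)^{-1}$ with each gate
$e^{-x_{ia}E_a}$ conditioned on $q=z$. This maps $\ket z\Psi$ to
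$\ket z\Omega$. If $q=1-z$, the factors $\Phi_i^{\pm1}$ cancel. These factors
are fast, so it remains to bound the time of the conditioned gates.

A configuration of the register is determined by its $r$ ones. Thus on our
subspace each conditioned gate agrees with a unitary on at most $2r+2$ qubits,
namely $q$, the flag and the ones of $\xi$ and $\xi'$. This unitary is within
$2\kappa\varepsilon$ of the identity. The one- and two-qubit skew-Hermitian
operators on $h$ qubits generate the Lie algebra $\mathfrak u(2^h)$, since
their iterated commutators give all Pauli strings. By the ball-box theorem
\cite[\S2.4]{Mo} there are therefore $C_h,\nu_h>0$ such that every unitary on
$h$ qubits at distance $\varrho$ from the identity is exactly a protocol of
duration at most $C_h\varrho^{\nu_h}$. Here $h=O(1)$. All conditioned gates
together thus take time $n^{O(1)}(\kappa\varepsilon)^{\nu}$ with an absolute
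$\nu>0$. This is at most $1/n$ if $b_0$ is large enough.
\end{proof}

The next lemma reduces the two remaining estimates to computations with
tridiagonal matrices. For a Hermitian $Q$ and complex $\tau$ we write
$A(\tau)=e^{-i\tau Q}Ae^{i\tau Q}$.

\begin{lemma}\label{lm:taylor}
Let $Q,D_1,D_2,D_3$ be Hermitian matrices such that $X=\sum_aD_a^2$ is
invertible and
\begin{equation}\label{eq:hyp}
\|(D_a(\tau)-D_a)X^{-1/2}\|\le C_0|\tau|\qquad
\text{for }\tau\in\mathbb C,\ |\tau|\le1.
\end{equation}
Let $V=X^{-1/2}$, and let $e$ be a unit vector with $Ve=ve$. There are
$\tau_0,C_1>0$ depending only on $C_0$ such that for $0<\tau\le\tau_0$
$$
\tfrac12v\le\langle e,V(\tau)e\rangle
\le v+\tau^2\langle Qe,(V-v)Qe\rangle+C_1\tau^3v.
$$
\end{lemma}

\begin{proof}
Since $D_a(\tau)^*=D_a(\bar\tau)$, we have
$$
X^{-1/2}X(\tau)X^{-1/2}
=\sum_a\bigl(D_a(\bar\tau)X^{-1/2}\bigr)^*\bigl(D_a(\tau)X^{-1/2}\bigr).
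$$
By \eqref{eq:hyp} this is within $\frac12$ of $I$ on a complex disc whose
radius depends only on $C_0$. On this disc
$X(\tau)+u=(X+u)^{1/2}(I+E_u)(X+u)^{1/2}$ with $\|E_u\|\le\frac12$ for all
$u\ge0$. The formula
$$
V(\tau)=\frac1\pi\int_0^\infty(X(\tau)+u)^{-1}u^{-1/2}\,du
$$
now shows that the entire function $\langle e,V(\tau)e\rangle$ is bounded by
$2v$ on the disc. As $(V-v)e=0$, its Taylor series begins with
$v+\tau^2\langle Qe,(V-v)Qe\rangle$. Both inequalities follow from Cauchy's
estimates.
\end{proof}

To check \eqref{eq:hyp} we shall use the identity
\begin{equation}\label{eq:twist}
e^{-i\tau J_z^2/n}J_\pm e^{i\tau J_z^2/n}=J_\pm\,g_\pm(J_z),\qquad
g_\pm(m)=e^{-i\tau(1\pm2m)/n},
\end{equation}
where $J_\pm=J_x\pm iJ_y$. Note that $\|J_\pm\|\le n$, and that for
$|\tau|\le1$ and $|m|,|m'|\le n/2$
\begin{equation}\label{eq:g}
|g_\pm(m)-1|\le C|\tau|\frac{|m|+1}n,\qquad
|g_\pm(m)-g_\pm(m')|\le C|\tau|\frac{|m-m'|}n.
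\end{equation}

\begin{lemma}\label{lm:chain}
Let $\tau>0$ be a sufficiently small absolute constant and
$G=e^{i\tau J_x^2/n}$. Let $k_1,k_2,\dots$ be the Markov chain on
$\{0,\dots,n\}$ with uniform initial distribution and transition probabilities
$|\langle e_{k'},Ge_k\rangle|^2$ from $k$ to $k'$. Then
$$
\mathbb P\Bigl(\sum_{t=1}^Tk_t\le\frac{nT}{20}\Bigr)
\le C\bigl(e^{-\tau^2T/40}+Tn^{-1/2}\bigr).
$$
\end{lemma}

\begin{proof}
Take $Q=J_x^2/n$, $D_1=J_x$, $D_2=J_y$ and $D_3=0$. With $m=\frac n2-k$, the
eigenvalue of $X$ on $e_k$ is
$$
x(m)=\tfrac n2(\tfrac n2+1)-m^2=k(n-k)+\tfrac n2.
$$
In particular, $(|J_x|+1)X^{-1/2}$ has norm at most $2$. So \eqref{eq:hyp}
follows from \eqref{eq:twist}, with the axes permuted cyclically, and the
first bound in \eqref{eq:g}.

The matrix $Q$ is tridiagonal on each parity class of $k$. Its entry between
the levels $m-1$ and $m+1$ has square $\beta(m)=(x(m)^2-m^2)/(16n^2)$. With
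$v=x^{-1/2}$, the coefficient of $\tau^2$ in Lemma~\ref{lm:taylor} is
$$
\Gamma=\beta(m+1)\bigl(v(m+2)-v(m)\bigr)-\beta(m-1)\bigl(v(m)-v(m-2)\bigr).
$$
Call $k$ \emph{regular} if $x(m)\ge n^{3/2}$, and then put
$\epsilon=n/x(m)\le n^{-1/2}$. On $[m-2,m+2]$ the derivatives of order
$j\le3$ satisfy $v^{(j)}=O(\epsilon^jv(m))$ and
$\beta^{(j)}=O(\epsilon^{j-2})$. Moreover,
$16n^2\beta v'=mx^{1/2}-m^3x^{-3/2}$. Taylor's formula gives
$$
\Gamma=4(\beta v')'(m)+O(\epsilon v)
=\Bigl(\frac{x-m^2}{4n^2}+O(\epsilon)\Bigr)v
\le\Bigl(-\frac1{16}+\frac k{2n}+O(n^{-1/2})\Bigr)v.
$$
Write $v_k$ for $v(\frac n2-k)$. For small $\tau$, large $n$ and regular
$k_t$, Lemma~\ref{lm:taylor} yields
$$
\mathbb E(v_{k_{t+1}}\mid k_t)
\le v_{k_t}\exp\Bigl(-\frac{\tau^2}{20}+\frac{\tau^2k_t}{2n}\Bigr).
$$
Hence
$$
Z_t=v_{k_{t+1}}
\exp\Bigl(\frac{\tau^2t}{20}-\frac{\tau^2}{2n}\sum_{u\le t}k_u\Bigr)
\mathbf 1(k_1,\dots,k_t\text{ are regular})
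$$
is a supermartingale, and $\mathbb EZ_0=\frac1{n+1}\sum_kv_k=O(1/n)$. Since
$v_k\ge1/n$, on the event in the statement either
$Z_T\ge n^{-1}e^{\tau^2T/40}$ or some $k_t$ with $t\le T$ is not regular. The
first alternative has probability $O(e^{-\tau^2T/40})$ by Markov's inequality.
The transition matrix is doubly stochastic, so each $k_t$ is uniform, and the
second alternative has probability $O(Tn^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Of the preceding lemmas we use only Lemma~\ref{lm:taylor}. We work in the
Hilbert space of traceless operators on $\cS$ and put
$$
D_aF=[J_a,F]\quad(a=x,y,z),\qquad QF=[J_z^2,F]/n.
$$
This space is the sum of the irreducible representations of $SU(2)$ of spins
$l=1,\dots,n$, each occurring once. It has an orthonormal basis $F_{l,\mu}$,
$|\mu|\le l$, in which $D_z=\mu$ and $X=x_l:=l(l+1)$. Write
$v_l=x_l^{-1/2}$.

Let us verify \eqref{eq:hyp}. We have $D_z(\tau)=D_z$, and for the other two
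components \eqref{eq:twist} leads to
$$
[J_\pm(g_\pm(J_z)-I),F]=[J_\pm,F](g_\pm(J_z)-I)+J_\pm[g_\pm(J_z),F].
$$
Applying \eqref{eq:g} entrywise gives
$\|[g_\pm(J_z),F]\|_2\le C|\tau|n^{-1}\|[J_z,F]\|_2$. So both terms on the
right have norm $O(|\tau|\,\|X^{1/2}F\|_2)$, as required.

For each $\mu$ the operator $Q$ is a Jacobi matrix in the index $l$. Indeed,
$QF_{l,\mu}=\frac\mu n(J_zF_{l,\mu}+F_{l,\mu}J_z)$. For $\mu\ge0$ the operator
$F_{l,\mu}$ is $J_+^\mu$ times a Hahn polynomial of degree $l-\mu$ in
$J_z+\frac n2$, with parameters $(\mu,\mu,n-\mu)$, and negative $\mu$ are
obtained by taking adjoints. With a suitable choice of phases the three-term
recurrence for these polynomials \cite[\S9.5]{KLS} reads
\begin{gather*}
J_zF_{l,\mu}+F_{l,\mu}J_z=a_{l,\mu}F_{l+1,\mu}+a_{l-1,\mu}F_{l-1,\mu},\\
a_{l,\mu}^2=\frac{((l+1)^2-\mu^2)((n+1)^2-(l+1)^2)}{(2l+1)(2l+3)}.
\end{gather*}
From $\sum_{|\mu|\le k}\mu^2(k^2-\mu^2)=\frac1{15}k(k^2-1)(4k^2-1)$ we get
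$$
\sum_{|\mu|\le l}\frac{\mu^2a_{l,\mu}^2}{n^2}=\frac{l(l+1)(l+2)}{15}\,w_l,
\qquad w_l=\frac{(n+1)^2-(l+1)^2}{n^2}.
$$
The mean over $\mu$ of the coefficient of $\tau^2$ in Lemma~\ref{lm:taylor} is
therefore
$$
\Gamma_l=-\frac{w_ld_l-w_{l-1}d_{l-1}}{15(2l+1)},\qquad
d_l=l(l+1)(l+2)(v_l-v_{l+1}),\quad d_0=0.
$$
A direct computation shows that $d_l/(l+1)$ is the harmonic mean of the two
numbers $(1\pm\frac1{l+1})^{1/2}$. This mean increases with $l$, is at most
$1$, and exceeds $\frac45$ for $l\ge1$. Hence $d_l-d_{l-1}\ge\frac45$ and
$d_{l-1}\le l$. We also have $w_l\ge\max(0,1-2x_l/n^2)$ and
$w_{l-1}-w_l=(2l+1)/n^2$. Together these give
$w_ld_l-w_{l-1}d_{l-1}\ge\frac45-4x_l/n^2$. Since
$v_l/3\le(2l+1)^{-1}\le v_l/2$, we conclude that
\begin{equation}\label{eq:drift}
\Gamma_l\le\Bigl(-\frac1{60}+\frac{x_l}{n^2}\Bigr)v_l.
\end{equation}

Now choose the rotations in \eqref{eq:echo} independently according to Haar
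measure. After averaging over $s_t$, conjugation by the $t$th factor of $W_s$
becomes the map
$$
\mathcal M_tF=e^{i\tau Q}\,\frac{I+e^{iD_z/n}}2\,(R_tFR_t^*).
$$
By Schur's lemma $\mathbb E\,\mathcal M_t^*V\mathcal M_t$ preserves each
irreducible component and acts on the $l$th one as the scalar
$$
\lambda_l=\frac1{2l+1}\sum_{|\mu|\le l}\cos^2\Bigl(\frac\mu{2n}\Bigr)
\langle F_{l,\mu},V(\tau)F_{l,\mu}\rangle .
$$
The mean of $\mu^2$ is $x_l/3$, so the mean of $\sin^2(\mu/2n)$ is at least
$x_l/(15n^2)$. Both inequalities of Lemma~\ref{lm:taylor}, together with
\eqref{eq:drift}, now give
$$
\frac{\lambda_l}{v_l}\le1-\frac{\tau^2}{60}+C_1\tau^3
+\Bigl(\tau^2-\frac1{30}\Bigr)\frac{x_l}{n^2}\le1-\frac{\tau^2}{100}
$$
for a small absolute $\tau$.

Iterate this bound, use $(n+1)^{-1}\le V\le1$, and sum over an orthonormal
basis. For the operator norm on traceless matrices this yields
$$
\mathbb E\,\|\mathcal M_L\cdots\mathcal M_1\|^2
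\le(n+1)^3(1-\tau^2/100)^L.
$$
The right side is at most $n^{-2b}$ for some $L\le C_b\log n$. We fix
rotations for which the norm is at most $n^{-b}$. The map in the theorem is
$\mathcal M_L\cdots\mathcal M_1$ followed by conjugation by $W_0^{-1}$, and it
fixes $I$. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), encode the control qubit into the auxiliary qubits by
Theorem~\ref{th:main}. Apply \eqref{eq:copy} for time $\pi/N$, with $\sC$ the
set of auxiliary qubits and $j$ running over the targets, and undo the
encoding. This is the fan-out gate. For $m=1$ it is the controlled NOT gate,
and every two-qubit gate is a product of boundedly many controlled NOT and
one-qubit gates.

The upper bounds in (ii) follow from Theorem~\ref{th:main} and from (i)
applied to the swap gate. In (iii) all distances are $O(N^{1/d})$. So every
Hamiltonian \eqref{eq:H} becomes admissible after multiplication by
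$cN^{-\alpha/d}$, which gives the upper bounds.

For the lower bounds we use the following estimate from \cite{Guo}. For
$0\le\alpha<d$ and operators $A,B$ of norm one on distinct qubits $i,j$, every
admissible evolution $U$ of duration $t$ satisfies
$$
\|[U^*AU,B]\|\le
C\,\frac{\exp(CN^{1-\alpha/d}\,t)}{N^{1-\alpha/d}\,|i-j|^\alpha},
$$
where $C$ depends only on $\alpha$ and $d$. In both tasks, flipping the input
qubit $q$ changes the final value of $\sigma^z_j$ from $1$ to $-1$ for some
$j$ with $|q-j|\ge cN^{1/d}$. Hence $\|[U^*\sigma_j^zU,\sigma_q^x]\|=2$, and
$t\ge c'N^{\alpha/d-1}\log N$ for large $N$. When $\alpha=0$ the distance
plays no role, and we obtain (ii).
\end{proof}

\section{Remarks and Open Problems}

\subsection*{1.} Some knowledge of the state of the auxiliary qubits is
necessary in Corollary~\ref{cor:main}(i), compare \cite{YL}. Indeed, pass to
the interaction picture with respect to all one-qubit parts of \eqref{eq:H}.
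The commutators $[h_{qj},\sigma_q^z]$ are then mutually orthogonal for the
normalized trace. So $\sigma_q^z$ moves with speed $O(\sqrt N)$ in the
corresponding norm, and a swap that works for every state of the other qubits
takes time at least $cN^{-1/2}$.

\subsection*{2.} Our argument gives the order of the optimal time but says
nothing useful about the constant. In particular, it does not decide whether
exactness has a cost at leading order.

\begin{problem}
Let $t_N$ be the optimal time of perfect state transfer for \eqref{eq:H}. Does
$Nt_N/\log N$ converge? If so, is the limit the same as for transfer with
fidelity $1-o(1)$?
\end{problem}

\subsection*{3.} Lemmas~\ref{lm:detect} and \ref{lm:read} use only collective
couplings between one qubit and three blocks. Thus an error smaller than any
fixed power of $N$ is attainable in time $O((\log N)/N)$ by collective
controls. Lemma~\ref{lm:exact}, on the other hand, addresses the qubits of the
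register individually.

\begin{problem}
Can exact GHZ encoding be performed in time $O((\log N)/N)$ by Hamiltonians
\eqref{eq:H} that are invariant under permutations within each of a bounded
number of sets partitioning the qubits?
\end{problem}

\end{document}
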